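\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lb}{\mathcal{L}_\beta}

\begin{document}

\title{Hosle's almost-monotonicity formulas via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosle recently proved sharp almost-monotonicity formulas for an Alt--Caffarelli--Friedman functional built on sublevel sets of Green's function, on convex planar domains and on surfaces of nonnegative curvature. We give one short proof for both settings. The functional is a flat functional divided by the squared mean of the conformal factor, and the maximum principle controls that mean. Neither the Schwarz--Christoffel formula nor the Riesz decomposition is needed. The same estimate gives Hosle's Lipschitz bound for two-phase minimizers without quasiconformal theory.
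\end{abstract}

\maketitle

\section{Introduction}

The monotonicity formula of Alt, Caffarelli, and Friedman \cite{ACF84} compares the energies of two disjointly supported subharmonic functions on concentric balls. Hosle \cite{Hosle} introduced a two-dimensional variant adapted to curved geometry. Given a Green's function $G$ with pole $p$, put $\Omega_r=\{G<\log r\}$ and
\begin{equation}\label{Phi}
\Phi(r)=\frac{1}{|\Omega_r|^2}\int_{\Omega_r}|\nabla u_1|^2\int_{\Omega_r}|\nabla u_2|^2,
\end{equation}
where $|\Omega_r|$ is the area of $\Omega_r$. We give simpler proofs of his three main theorems.

The first concerns an open convex set $\Omega\subsetneq\mathbb R^2$. As usual, $u$ is subharmonic with weak Neumann boundary condition if it is in $H^1$ on bounded open subsets of $\Omega$ and
\begin{equation}\label{Neumann}
\int_\Omega\nabla u\cdot\nabla\eta\le0\qquad\text{for all nonnegative $\eta\in H^1(\Omega)$ of bounded support.}
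\end{equation}

\begin{theorem}[{\cite[Theorem 1]{Hosle}}]\label{convexthm}
Suppose that $\Omega$ contains a sector of angle $\pi\alpha>0$. Let $u_1,u_2\ge0$ be subharmonic with weak Neumann boundary condition, with $u_1u_2=0$. If $G$ is the conformal Neumann Green's function \eqref{Green} with pole $p\in\overline\Omega$, then
\begin{equation}\label{main}
\Phi(T)\ge e^{-C}\alpha^2\,\Phi(\tau)\qquad\text{for all }0<\tau<T<\infty,
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

By the coarea formula $\Phi$ is locally absolutely continuous. So when $\Phi(\tau)>0$, inequality \eqref{main} is the same as
\[
\int_\tau^T\frac{\Phi'(r)}{\Phi(r)}\,dr\ge -C+2\log\alpha,
\]
which is the form given in \cite{Hosle}. The further assumptions made there, that the $u_j$ are continuous and vanish at $p$, will not be used.

\begin{theorem}[{\cite[Theorem 2]{Hosle}}]\label{surfacethm}
Let $M$ be a smooth, complete, connected, oriented, noncompact surface without boundary, with curvature $K\ge0$, finite total curvature, and Euclidean volume growth. Put $\alpha=1-\frac1{2\pi}\int_MK\,d\vol$. Let $u_1,u_2\in H^1_{\rm loc}(M)$ be nonnegative and subharmonic, with $u_1u_2=0$. If $G$ is the conformal Green's function with pole $p\in M$, then \eqref{main} holds.
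\end{theorem}

As in \cite{Hosle}, we pass to a conformal coordinate, in which the area element is $e^{-2h}dz$, and reduce the problem to a comparison of areas. Hosle makes this comparison by writing $h$ as the potential of a measure, through the Schwarz--Christoffel formula or a Riesz decomposition. He then truncates the measure, estimates dyadic annuli, splits the measure at scale $\tau$, and passes to a limit. An interior pole also requires flow coordinates and a separate eigenvalue problem.

We do not represent $h$ at all. We use only that it is subharmonic and grows at most like $(1-\alpha)\log|z|$. Comparing $h$ with the potential of one of its own sublevel sets shows that the mean of $e^{-2h}$ over the image of $\Omega_T$ is at most $C/\alpha$ times its \emph{infimum} there. This handles every $\tau<T$ at once, and it hardly depends on the shape of the set, so the flat monotonicity formula on disks is enough even for an interior pole.

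On line segments the same estimate bounds Riemannian lengths. It then replaces the Gromov--Hausdorff compactness and quasisymmetric uniformization used in \cite{Hosle} for the following application. Here $B_t(x)$ is a geodesic ball, and a local minimizer is a minimizer under compactly supported perturbations.

\begin{theorem}[{\cite[Theorem 3]{Hosle}}]\label{Lipthm}
With $M$ and $\alpha$ as in Theorem~\ref{surfacethm}, every local minimizer $u\in H^1(B_2(x_0))$ of $\int(|\nabla u|^2+1_{\{u>0\}})\,d\vol$ satisfies
\[
\|\nabla u\|_{L^\infty(B_{1/2}(x_0))}\le C(\alpha)\,\|\nabla u\|_{L^2(B_1(x_0))}.
\]
\end{theorem}

Our tools have earlier sources. The estimate for $e^{-2h}$, Lemma~\ref{mean}, is an elementary version of the sublevel set bounds that follow from the Bernstein--Walsh and P\'olya inequalities; see Benelkourchi, Jennane, and Zeriahi \cite{BJZ}. It says in particular that $e^{-2h}$ is an $A_1$ weight. Wang \cite[Theorem 1.8]{Wang} proved the $A_1$ property for metrics of nonnegative $Q$-curvature that are given by a logarithmic potential. For earlier two-phase Lipschitz bounds, see Gemmer, Moon, and Raynor \cite{GMR} and Beck, Jerison, and Raynor \cite{BJR} on convex domains, and Teixeira and Zhang \cite{TZ} on manifolds.

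\section{Review of two planar estimates}

We write $D_r(a)\subset\CC$ for a Euclidean disk, $D_r=D_r(0)$, and $\HH$ for the upper half-plane. Throughout, $0<\alpha\le1$ and $\beta=1-\alpha$.

\subsection{The flat monotonicity formula}

We recall the proof from \cite{ACF84}, to make clear that it needs no pointwise hypotheses.

\begin{lemma}\label{ACF}
Let $v_1,v_2\in H^1_{\rm loc}(D_R)$ be nonnegative and weakly subharmonic, with $v_1v_2=0$, and put $I_j(r)=\int_{D_r}|\nabla v_j|^2$. Then $r^{-4}I_1(r)I_2(r)$ is nondecreasing on $(0,R)$.
\end{lemma}

\begin{proof}
We need only consider radii with $I_1I_2>0$. For almost every such $r$, the restrictions of the $v_j$ to $\partial D_r$ are in $H^1$, hence continuous, and have product zero. Testing subharmonicity with $v_j$ times a radial cutoff gives $0<I_j(r)\le\int_{\partial D_r}v_j\partial_rv_j$. Thus the disjoint open subsets $\{v_j>0\}$ of the circle have lengths $\ell_j>0$ with $\ell_1+\ell_2\le2\pi r$. Wirtinger's inequality on each of their arcs gives
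\[
I_j'(r)\ge\int_{\partial D_r}\Bigl((\partial_rv_j)^2+\frac{\pi^2}{\ell_j^2}v_j^2\Bigr)\ge\frac{2\pi}{\ell_j}I_j(r).
\]
Hence $(\log I_1I_2)'\ge2\pi/\ell_1+2\pi/\ell_2\ge4/r$.
\end{proof}

\subsection{Subharmonic functions of logarithmic growth}

Let $\Lb$ be the class of subharmonic functions $h$ on $\CC$ with
\[
\limsup_{z\to\infty}\frac{h(z)}{\log|z|}\le\beta.
\]
Theorems~\ref{convexthm} and~\ref{surfacethm} use only the case $k=2$ of the next lemma.

\begin{lemma}\label{mean}
Let $V$ be a nonempty open subset of $\CC$ $(k=2)$ or a line segment $(k=1)$, equipped with $k$-dimensional Lebesgue measure. If $h\in\Lb$ and $V\subset\overline{D_\delta(w)}$, then
\[
\fint_Ve^{-kh}\le\frac1\alpha\Bigl(\frac{\pi e\,\delta^k}{|V|}\Bigr)^{\beta}e^{-kh(w)}.
\]
\end{lemma}

\begin{proof}
We may assume that $h(w)$ is finite, and then that $h(w)=0$. For a compact set $E\subset V$ of positive measure, let
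\[
P(z)=\fint_E\log|z-\zeta|\,d\zeta.
\]
This function is continuous on $\CC$, harmonic off $E$, and equal to $\log|z|+o(1)$ at infinity. Clearly $P(w)\le\log\delta$. A disk of radius $t$ meets $E$ in measure at most $\pi t^k$, so for every $z$,
\[
kP(z)\ge\frac1{|E|}\int_0^{|E|}\log\frac s\pi\,ds=\log\frac{|E|}{\pi e}.
\]
If $\gamma>\beta$, then $h-\gamma P$ is upper semicontinuous, is subharmonic off $E$, and tends to $-\infty$ at infinity. By the maximum principle it attains its maximum at some $\zeta\in E$. Comparing its values at $\zeta$ and $w$ gives $-h(\zeta)\le\gamma(P(w)-P(\zeta))$. Inserting the two bounds for $P$ and letting $\gamma\downarrow\beta$, we obtain
\[
\min_Ee^{-kh}\le\bigl(\pi e\,\delta^k/|E|\bigr)^\beta.
\]
Applied to compact subsets of the sets $V\cap\{e^{-kh}>t\}$, this shows that the decreasing rearrangement of $e^{-kh}$ on $V$ is at most $(\pi e\,\delta^k/s)^\beta$. Integrate over $0<s<|V|$.
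\end{proof}

Now suppose that a conformal coordinate $z$ on $\Omega$ or $M$ carries $\Omega_r$ to $V_r\subset\CC$, the functions $u_j$ to $v_j$, and the area element to $e^{-2h}dz$. Dirichlet integrals are conformally invariant, so
\begin{equation}\label{factor}
\Phi(r)=\frac{\Phi_0(r)}{m(r)^2},\qquad
\Phi_0(r):=\fint_{V_r}|\nabla v_1|^2\fint_{V_r}|\nabla v_2|^2,\qquad
m(r):=\fint_{V_r}e^{-2h},
\end{equation}
where all means and gradients are Euclidean.

\begin{corollary}\label{reduction}
Let $h\in\Lb$ and $\tau<T$. If $\pi(\operatorname{diam}V_T)^2\le\kappa|V_T|<\infty$ and $\Phi_0(\tau)\le A\Phi_0(T)$, then
\[
\Phi(T)\ge A^{-1}(\kappa e)^{-2\beta}\alpha^2\,\Phi(\tau).
\]
\end{corollary}

\begin{proof}
Lemma~\ref{mean} gives $m(T)\le\alpha^{-1}(\kappa e)^\beta e^{-2h(w)}$ for every $w\in V_T$. Averaging over $w\in V_\tau$ gives $m(T)\le\alpha^{-1}(\kappa e)^\beta m(\tau)$. Now use \eqref{factor}.
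\end{proof}

\section{Almost-monotonicity of $\Phi$ on convex domains}

\subsection{Green's function and the Schwarz lemma}

Let $\Omega$ be as in Theorem~\ref{convexthm}. It lies in a half-plane, so $\alpha\le1$, and it is a Jordan domain in the sphere. Let $\psi:\Omega\to\HH$ be a conformal map, extended to a homeomorphism of the closures, with $\psi(\infty)=\infty$ and with $\psi(p)=0$ or $\psi(p)=i$ according as $p\in\partial\Omega$ or $p\in\Omega$. The conformal Neumann Green's function is
\begin{equation}\label{Green}
G=\log|\psi|\quad(p\in\partial\Omega),\qquad G=\log|\psi^2+1|\quad(p\in\Omega).
\end{equation}

Put $\varphi=\psi^{-1}$, and extend $v_j=u_j\circ\varphi$ evenly across the real axis. Then $v_j\in H^1_{\rm loc}(\CC)$. For $0\le\eta\in C_c^\infty(\CC)$, the test function $\eta\circ\psi+\eta\circ\overline\psi$ in \eqref{Neumann} gives $\int_\CC\nabla v_j\cdot\nabla\eta\le0$. So Lemma~\ref{ACF} applies to $v_1,v_2$ about any center.

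To study the conformal factor we use two classical consequences of the Schwarz lemma.
\begin{itemize}
\item Loewner's inequality \cite[\S2.5]{Duren}: a conformal map $f$ of $D_1$ onto a convex domain satisfies $|f''(0)|\le2|f'(0)|$. (Apply the Schwarz lemma to $f^{-1}\bigl(\frac12f(\sqrt\zeta)+\frac12f(-\sqrt\zeta)\bigr)$.)
\item Wolff's lemma \cite[Chapter 5]{Shapiro}: a holomorphic map $f:\HH\to\HH$ whose iterates tend to $\infty$ satisfies $\Im f(z)\ge\Im z$.
\end{itemize}
The way we use the second is standard for domains that are convex in one direction; compare \cite{Lecko}.

\begin{proposition}\label{convexgrowth}
The function $h=-\log|\varphi'|$ extends from $\HH$ to a member of $\Lb$.
\end{proposition}

\begin{proof}
We claim that at each $z=x+iy\in\HH$,
\begin{equation}\label{twobounds}
\partial_yh\ge0,\qquad|\nabla h|\le\beta/y.
\end{equation}
Loewner's inequality for $f(\zeta)=\varphi\bigl(x+iy\frac{1+\zeta}{1-\zeta}\bigr)$ reads $|1+iy\,\varphi''(z)/\varphi'(z)|\le1$. Taking the real part gives $\partial_yh=\Im(\varphi''/\varphi')\ge0$.

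For the second bound, rotate $\Omega$ so that it contains a translate of $S=\{0<\arg s<\pi\alpha\}$. By convexity, $\Omega+S\subset\Omega$. For $s\in S$ and $t>0$, the map $z\mapsto\psi(\varphi(z)+ts)$ has iterates $\psi(\varphi(z)+nts)\to\infty$, so $\Im\psi(\varphi(z)+ts)\ge\Im z$. Differentiating at $t=0$ gives $\Im(s/\varphi')\ge0$ for all $s\in S$, that is,
\[
0\le\arg(1/\varphi')\le\pi\beta.
\]
If $\varphi'$ is constant there is nothing to prove. Otherwise $\beta>0$ and $q=(1/\varphi')^{1/\beta}$ maps $\HH$ into itself. The Schwarz--Pick inequality $|q'|\le(\Im q)/y$ then gives $|\nabla h|=\beta|q'/q|\le\beta/y$. This proves \eqref{twobounds}.

The function $h(x+i|y|+i\varepsilon)$ is harmonic off the real axis, and by \eqref{twobounds} it equals $\max\{h(z+i\varepsilon),h(\bar z+i\varepsilon)\}$ near that axis. It is therefore subharmonic on $\CC$. As $\varepsilon\downarrow0$ it decreases to a subharmonic extension of $h$. Finally, for $|x+iy|=R\ge1$, \eqref{twobounds} gives
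\[
h(x+iy)\le h(x+iR)\le h(iR)+\beta\le h(i)+\beta\log R+\beta.\qedhere
\]
\end{proof}

\subsection{Pole on the boundary}

\begin{proof}[Proof of Theorem~\ref{convexthm} for $p\in\partial\Omega$]
Here $V_r=D_r\cap\HH$. Since the $v_j$ are even, $\Phi_0$ is nondecreasing by Lemma~\ref{ACF}. Apply Corollary~\ref{reduction} with $A=1$ and $\kappa=8$.
\end{proof}

\subsection{Pole in the interior}

\begin{proof}[Proof of Theorem~\ref{convexthm} for $p\in\Omega$]
Here $V_r=\{z\in\HH:|z-i||z+i|<r\}$. On $\HH$, the factor $|z+i|$ lies between $\max(1,|z-i|)$ and $3\max(1,|z-i|)$. With $s_r=\min(r,\sqrt r)$, it follows that
\[
D_{s_r/3}(i)\cap\HH\subset V_r\subset D_{s_r}(i),\qquad\text{so}\qquad \pi s_r^2/18\le|V_r|\le\pi s_r^2.
\]
Write $\Pi(U)=\int_U|\nabla v_1|^2\int_U|\nabla v_2|^2$. By evenness, at least half of the energy of $v_j$ in a disk centered at $i$ lies in $\HH$. If $s_\tau\le s_T/3$, Lemma~\ref{ACF} therefore gives
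\[
\Pi(V_\tau)\le\Pi(D_{s_\tau}(i))\le(3s_\tau/s_T)^4\,\Pi(D_{s_T/3}(i))\le4(3s_\tau/s_T)^4\,\Pi(V_T).
\]
If $s_\tau>s_T/3$, the inequality between the outer terms holds because $V_\tau\subset V_T$. Hence $\Phi_0(\tau)\le18^4\Phi_0(T)$. Apply Corollary~\ref{reduction} with $A=18^4$ and $\kappa=72$.
\end{proof}

\subsection{Sharpness}

Hosle \cite[\S3.5]{Hosle} used a sector to show that the eigenvalue method cannot give a better power of $\alpha$, and left open whether $\Phi$ itself can decrease. By \eqref{factor}, it does so on the same sector.

Let $\alpha<1$, $\varphi(z)=(1+z)^\alpha/\alpha$, and $p=\varphi(0)$, and take $v_1=(\Re z)^+$, $v_2=(\Re z)^-$. Then $\Phi_0\equiv1/4$, while
\[
m(r)=\fint_{D_r}|1+z|^{-2\beta}=\sum_{n\ge0}\binom{-\beta}{n}^2\frac{r^{2n}}{n+1}.
\]
Thus $\Phi$ is strictly decreasing. Integrating only over $\{|1+z|<1,\ |\arg(1+z)|<\pi/3\}\subset D_1$ gives $m(1)\ge1/(3\alpha)$. Hence $\Phi(1)\le9\alpha^2\Phi(0^+)$, and the power $\alpha^2$ in \eqref{main} is optimal.

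\section{Almost-monotonicity of $\Phi$ on surfaces}

\subsection{The conformal Green's function}

Let $M$ be as in Theorem~\ref{surfacethm}. The statement of that theorem rests on the following classical facts. By Cohn-Vossen \cite{CV}, $M$ is either diffeomorphic to the plane or a flat cylinder, and the volume growth excludes the cylinder. A complete plane with $K\ge0$ is conformally equivalent to $\CC$, by Blanc and Fiala \cite{BF}. Finally, $\alpha=\lim_{t\to\infty}\vol B_t(p)/(\pi t^2)$ by Hartman \cite{Hartman} and Shiohama \cite{Shiohama}, so $0<\alpha\le1$.

We may thus write $M=(\CC,e^{-2h}|dz|^2)$, with $h$ smooth and $p=0$. The conformal Green's function is $G=\log|z|$, and the curvature equation is $\Delta h\,dz=K\,d\vol$.

\subsection{Growth of the conformal factor}

We use the Cheng--Yau estimate \cite{CY}: since $K\ge0$, a positive harmonic function $f$ on $B_1(x)$ satisfies $|\nabla f(x)|\le Cf(x)$ with $C$ absolute.

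\begin{proposition}\label{surfacegrowth}
The function $h$ belongs to $\Lb$.
\end{proposition}

\begin{proof}
It is subharmonic because $K\ge0$. Let $N(r)$ and $\bar h(r)$ be its maximum and its mean on $\partial D_r$, and let $L=\limsup_{r\to\infty}N(r)/\log r\ge0$. By completeness, $B_1(z)$ misses $\overline{D_1}$ when $|z|$ is large. The Cheng--Yau estimate for $G$ then reads $e^{h(z)}/|z|\le C\log|z|$, so $L$ is finite.

The divergence theorem gives $r\bar h'(r)=\frac1{2\pi}\int_{D_r}\Delta h\le\beta$, so $\bar h(r)\le\bar h(1)+\beta\log r$ for $r\ge1$. The function $N(2r)-h$ is nonnegative and superharmonic on $D_{2r}$, and the normalized Poisson kernel of $D_{2r}$ is at least $1/3$ at points of $\partial D_r$. Hence $N(2r)-N(r)\ge\frac13(N(2r)-\bar h(2r))$, or
\[
N(r)\le\tfrac23N(2r)+\tfrac13\bar h(2r).
\]
Therefore $L\le\frac23L+\frac13\beta$, and so $L\le\beta$.
\end{proof}

\subsection{Proof of almost-monotonicity}

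\begin{proof}[Proof of Theorem~\ref{surfacethm}]
Here $V_r=D_r$. Subharmonicity is conformally invariant, so $\Phi_0$ is nondecreasing by Lemma~\ref{ACF}. Corollary~\ref{reduction}, with $A=1$ and $\kappa=4$, gives
\[
\Phi(T)\ge(4e)^{-2(1-\alpha)}\alpha^2\,\Phi(\tau).\qedhere
\]
\end{proof}

\section{Application to two-phase free boundary problems}

The Lipschitz bound can also be proved entirely on Euclidean disks. The comparison functions below are those of \cite{AC81,ACF84}, and Lemma~\ref{mean} makes the constants uniform. In this section $c,C>0$ depend only on $\alpha$.

\begin{proof}[Proof of Theorem~\ref{Lipthm}]
Put $\En=\|\nabla u\|_{L^2(B_1(x_0))}$ and fix $x\in B_{1/2}(x_0)$. Center the conformal coordinate at $x$, and scale it so that $D_1$ is the largest disk about $0$ contained in $B_1(x_0)$. From now on gradients are Euclidean. Then $\|\nabla u\|_{L^2(D_1)}\le\En$, and $u$ minimizes
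\[
\int_{D_1}\bigl(|\nabla u|^2+e^{-2h}1_{\{u>0\}}\bigr)\,dz
\]
for its boundary values. Set $\lambda=e^{-h(0)}$ and $\lambda_r=\inf_{D_r}e^{-h}\le\lambda$. Some radius of $D_1$ ends on $\partial B_1(x_0)$, and so has Riemannian length at least $1/2$. Lemma~\ref{mean} on this radius, with $k=1$ and $\delta=2$, gives $\lambda_1\ge c$. Bishop's inequality $\vol B_1(x_0)\le\pi$ gives $\lambda_1\le1$.

\medskip
\noindent\emph{Step 1: harmonic replacement.}
Let $D=D_s(q)\subset D_r$ with $r\le1$, and let $H$ be harmonic in $D$ with the boundary values of $u$. Minimality and Lemma~\ref{mean} give
\[
\int_D|\nabla(u-H)|^2\le\int_De^{-2h}\le C(s^\alpha r^\beta\lambda_r)^2.
\]
By Poincar\'e's inequality, $\fint_D|u-H|\le Cs^\alpha r^\beta\lambda_r$. Since $H$ has equal means on $D_s(q)$ and $D_{s/2}(q)$, the corresponding means of $u$ differ by at most $Cs^\alpha r^\beta\lambda_r$. Summing over the radii $2^{-n}s$ shows that $u$ is continuous on $D_1$ and that
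\begin{equation}\label{replace}
\Bigl|u(q)-\fint_Du\Bigr|+\fint_D|u-H|\le Cs^\alpha r^\beta\lambda_r.
\end{equation}
If $u>0$ throughout $D$, or $u\le0$ throughout $D$, replacement does not increase the volume term, so $u=H$. In particular $u$ is harmonic on $\{u\ne0\}$, and $u^\pm$ are subharmonic.

Since $x$ is arbitrary and $\nabla u=0$ almost everywhere on $\{u=0\}$, it suffices to assume $u(0)\ne0$ and prove
\begin{equation}\label{goal}
|\nabla u(0)|\le C\lambda\En.
\end{equation}
If $u$ is harmonic in $D_{1/4}$, this follows from the mean value property and $\lambda\ge c$. We may therefore assume that $u$ takes both a positive value and the value zero in $D_{1/4}$.

\medskip
\noindent\emph{Step 2: $\En\ge c$.}
Let $a=\sup_{D_{1/2}}u>0$ and $b=a\log^+(4|z|)/\log2$, and put
\[
X=\int_{D_{1/4}}\bigl(|\nabla u^+|^2+1_{\{u>0\}}\bigr)>0.
\]
Compare $u$ with $\min(u,b)$ on $D_{1/2}$. Using $\lambda_1\ge c$, Green's formula, and the trace inequality, we get
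\begin{align*}
cX&\le-2\int_{D_{1/2}\setminus D_{1/4}}\nabla b\cdot\nabla(u-b)^+
=\frac{8a}{\log2}\int_{\partial D_{1/4}}u^+\\
&\le Ca\int_{D_{1/4}}\bigl(u^++|\nabla u^+|\bigr)\le Ca(a+1)X.
\end{align*}
Hence $a\ge c$. On the other hand, \eqref{replace} with $r=1$ and Poincar\'e's inequality on $D_1$ give $|u-\fint_{D_1}u|\le C(s^\alpha+\En/s)$ on $D_{1/2}$ for every $s\le1/2$. As $u$ has a zero there, $a\le C(s^\alpha+\En/s)$. Choosing $s=s(\alpha)$ small gives $\En\ge c$.

\medskip
\noindent\emph{Step 3: linear growth.}
Let $z_0$ be a zero of $u$ nearest to $0$, let $d=|z_0|<1/4$, and put $a_\pm=\sup_{D_{2d}}u^\pm$. Suppose that both $a_\pm$ are positive. By the maximum principle, $u$ takes all values in $[-a_-,a_+]$ on each circle $\partial D_t$ with $2d<t<4d$, so $a_\pm^2\le2\pi t\int_{\partial D_t}|\nabla u^\pm|^2$. Integrating against $dt/t$ and using Lemma~\ref{ACF}, we find
\[
a_+^2a_-^2\le C\int_{D_{4d}}|\nabla u^+|^2\int_{D_{4d}}|\nabla u^-|^2\le Cd^4\En^4.
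\]
Thus in all cases $\min(a_+,a_-)\le Cd\En$.

Let $H$ be the harmonic replacement of $u$ in $D_{4d}$. For $q\in D_{2d}$, we apply \eqref{replace} with $r=4d$ to the disks $D_{2d}(q)$ and $D_{4d}$, and obtain
\[
|u(q)-H(q)|\le\Bigl|u(q)-\fint_{D_{2d}(q)}u\Bigr|+\fint_{D_{2d}(q)}|u-H|\le Cd\lambda.
\]
So one of $\pm H$ is at most $Cd(\lambda+\En)$ on $D_{2d}$, while $|H(z_0)|\le Cd\lambda$. By Harnack's inequality $|H(0)|$, and hence $|u(0)|$, is at most $Cd(\lambda+\En)$. Finally, $|u|$ is positive and harmonic in $D_d$, so
\[
|\nabla u(0)|\le\frac{2|u(0)|}{d}\le C(\lambda+\En)\le C\lambda\En,
\]
because $\lambda\ge c$ and $\En\ge c$. This proves \eqref{goal}.
\end{proof}

\begin{thebibliography}{GMR17}

\bibitem[AC81]{AC81} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem[ACF84]{ACF84} H. W. Alt, L. A. Caffarelli, and A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.

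\bibitem[BF42]{BF} C. Blanc and F. Fiala, \emph{Le type d'une surface et sa courbure totale}, Comment. Math. Helv. 14 (1941--42), 230--233.

\bibitem[BJR20]{BJR} T. Beck, D. Jerison, and S. Raynor, \emph{Two-phase free boundary problems in convex domains}, arXiv:2004.10175.

\bibitem[BJZ04]{BJZ} S. Benelkourchi, B. Jennane, and A. Zeriahi, \emph{Polya's inequalities, global uniform integrability and the size of plurisubharmonic lemniscates}, arXiv:math/0402096.

\bibitem[CV35]{CV} S. Cohn-Vossen, \emph{K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen}, Compositio Math. 2 (1935), 69--133.

\bibitem[CY75]{CY} S. Y. Cheng and S. T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem[Dur83]{Duren} P. L. Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem[GMR17]{GMR} J. A. Gemmer, G. Moon, and S. Raynor, \emph{Solutions to a two-dimensional, Neumann free boundary problem}, arXiv:1708.09329.

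\bibitem[Har64]{Hartman} P. Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. 86 (1964), 705--727.

\bibitem[Hos26]{Hosle} J. Hosle, \emph{Monotonicity formulas in positively curved settings with applications to two-phase free boundary problems}, arXiv:2609.05107.

\bibitem[Lec02]{Lecko} A. Lecko, \emph{On the class of functions convex in the negative direction of the imaginary axis}, J. Austral. Math. Soc. 73 (2002), 1--10.

\bibitem[Sha93]{Shapiro} J. H. Shapiro, \emph{Composition Operators and Classical Function Theory}, Springer, 1993.

\bibitem[Shi85]{Shiohama} K. Shiohama, \emph{Total curvatures and minimal areas of complete open surfaces}, Proc. Amer. Math. Soc. 94 (1985), 310--316.

\bibitem[TZ11]{TZ} E. V. Teixeira and L. Zhang, \emph{Monotonicity theorems for Laplace--Beltrami operator on Riemannian manifolds}, Adv. Math. 226 (2011), 1259--1284.

\bibitem[Wan10]{Wang} Y. Wang, \emph{Isoperimetric inequality, finite total $Q$-curvature and quasiconformal map}, arXiv:1004.0271.

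\end{thebibliography}

\end{document}
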